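\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{Noncollapsing and late singularities of mean convex level set flow in general ambient manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\mui}{\mu_{\mathrm{in}}}
\newcommand{\muo}{\mu_{\mathrm{out}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

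\begin{document}
\maketitle

\begin{abstract}
We determine the optimal time dependence of the noncollapsing constant for mean convex level set flow in Riemannian manifolds. If $\Rc\geq-\kappa$, this constant is at least $\alpha_0e^{-2\kappa t}$. This proves a conjecture of Haslhofer and Hershkovits with the sharp exponent. We also obtain the sharp form of their estimate for $|A|/H$, and a convexity estimate whose error term grows at most exponentially. Finally, we show that the time dependence cannot be removed even at points of large mean curvature. The examples, which exist in every ambient dimension $n\geq 9$, form singularities at arbitrarily large times.
\end{abstract}

\section{Introduction}

Throughout, $K_0$ is a compact domain in a Riemannian manifold $N^n$ whose boundary is smooth and has positive mean curvature, and $\{K_t\}_{t\geq0}$ is its level set flow. The sets $K_t$ decrease to a limit $K_\infty$, which need not be empty. We are interested in how the estimates for the flow behave as $t\to\infty$.

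The regularity and structure theory of these flows is due to White \cite{W1,W2,W3}. Haslhofer and Kleiner \cite{HK} later based it on the noncollapsing estimate of Andrews \cite{An}. The structure theorem in arbitrary ambient manifolds of any dimension was proved by Haslhofer and Hershkovits \cite{HH}. They showed that $H\geq ce^{-\rho t}$ and $|A|/H\leq Ce^{\rho t}$ for some $\rho=\rho(K_0)$, and concluded that all singularities are spherical or cylindrical. From this they deduced that every regular point has interior and exterior balls of radius $\alpha(t)/H$, for a function $\alpha>0$ with no explicit lower bound. In \cite[Rem.~1.8]{HH} they conjectured that $\alpha(t)\geq\alpha_0e^{-\rho t}$, and asked for a proof of noncollapsing that does not use the structure theorem. For smooth flows, noncollapsing in manifolds on bounded time intervals is due to Brendle \cite{Br}, and local estimates in Euclidean space are proved in \cite{BN,La}.

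We settle both questions. Our estimates depend on time only through
\[
h(t)=\inf\{H(x)\,:\,x\in\partial K_s^\reg,\ 0\leq s\leq t\},
\]
where $\partial K_s^\reg$ is the regular part of $\partial K_s$. An interior (exterior) ball at $x\in\partial K_t^\reg$ is an open geodesic ball tangent at $x$ and contained in $K_t$ (disjoint from $K_t$).

\begin{theorem}[Sharp noncollapsing]\label{thm_main}
There is a constant $c=c(K_0)>0$ such that, for all $t\geq 0$, every $x\in\partial K_t^\reg$ has an interior ball of radius $c\,h(t)^2/H(x)$ and an exterior ball of radius $c\,h(t)/H(x)$, and satisfies
\[
\frac{|A|}{H}(x)\leq\frac{1}{c\,h(t)}.
\]
If $\Rc\geq-\kappa$ on $K_0$, where $\kappa\geq0$, then $h(t)\geq h(0)e^{-\kappa t}$.
\end{theorem}

\begin{corollary}[Conjecture of Haslhofer and Hershkovits]\label{cor_conj}
The flow is $\alpha(t)$-noncollapsed with $\alpha(t)=\alpha_0e^{-2\kappa t}$, and $|A|/H\leq Ce^{\kappa t}$. Here $\alpha_0>0$ and $C<\infty$ depend only on $K_0$.
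\end{corollary}

The three powers of $h$ in the theorem and the two exponents in the corollary are optimal, see Remark \ref{rem_sharp}.

Our second theorem makes the convexity part of the structure theorem effective for all times. Let $\lambda_1\leq\dots\leq\lambda_{n-1}$ be the principal curvatures.

\begin{theorem}[Convexity estimate]\label{thm_convex}
There is $\beta=\beta(n)<\infty$ such that for every $\delta>0$ there is $C=C(K_0,\delta)<\infty$ with
\[
\lambda_1\geq-\delta H-C\,h(t)^{-\beta}\qquad\text{on }\partial K_t^\reg,\text{ for all }t\geq0.
\]
\end{theorem}

In particular $|A|\leq(1+\delta)H+C(K_0,\delta)e^{\beta\kappa t}$, so the exponential factor in the estimate of \cite{HH} becomes an additive error. We do not know the best value of $\beta$.

One would most like to drop the time dependence altogether in the region where $H$ is large. For $n\leq7$ this is possible, since White proved that the flow is then smooth after a finite time and converges smoothly \cite[Sec.~11]{W1}. Our third theorem shows that both statements fail for $n\geq9$. We do not address the case $n=8$.

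\begin{theorem}[Late singularities]\label{thm_late}
For every $n\geq9$ there are a smooth metric on $S^8\times T^{n-8}$ and a mean convex domain $K_0$ such that:
\begin{enumerate}
\item The set of singular times of the flow is unbounded.
\item There are $t_i\to\infty$ and $x_i\in\partial K_{t_i}^\reg$ with $H(x_i)\to\infty$ and $\lambda_1(x_i)/H(x_i)\to-\infty$.
\end{enumerate}
\end{theorem}

Thus no pinching, convexity or noncollapsing estimate holds uniformly in time on $\{H\geq H_*\}$, however large $H_*$ is. The limit $\partial K_\infty$ in these examples is modelled on Simon's stable minimal hypersurfaces with prescribed singular set \cite{Si}, which Liu \cite{Liu} showed to be area minimizing. In a related spirit, Tsiamis \cite{Ts} prescribed the singular set of a mean convex flow at its first singular time.\\

\noindent\textbf{Outline.} Let $\mu$ be the reciprocal of the inscribed or outer radius. In Section \ref{sec_two} we use the two-point method of Andrews and Brendle to show that $\log(\mu/H)$ is a subsolution of the heat equation up to a bounded error, wherever $\mu$ is large compared to $1+|A|$. In Section \ref{sec_exp} we apply this to the translators constructed in \cite{HH}. This gives noncollapsing with some exponential rate, without the structure theorem.

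The bounded error accumulates in time, so the sharp rate needs another idea. The singular set $S$ of $\partial K_\infty$ is so small that there is a smooth, time independent function on $N$ which, near $S$, is a strict supersolution of the heat equation along any mean curvature flow. Using it as a weight, we show in Section \ref{sec_sharp} that collapsing is governed by the region where the flow converges smoothly. There the radii can be read off from $h$.

In Section \ref{sec_convex} we prove Theorem \ref{thm_convex} by integral estimates for functions supported away from the singularities. In Section \ref{sec_late} we construct a flow for which $N\setminus K_\infty$ has infinitely generated homology. Its arrival time must then have arbitrarily large critical values.\\

\noindent\textbf{Conventions.} After changing $N$ away from $K_0$ we may assume that $N$ is closed. The arrival time $u:K_0\setminus K_\infty\to[0,\infty)$, with $\{u=t\}=\partial K_t$, is proper and locally Lipschitz. The regular points form an open set of full measure, on which $u$ is smooth and $H=1/|Du|$; see \cite{W1,HH}. We write $\Box=\partial_t-\Delta$. By \cite{Hu1}, in an evolving orthonormal frame,
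\begin{equation}\label{evol}
\Box H=(|A|^2+\Rc(\nu,\nu))H,\qquad \Box A=|A|^2A+O(1+|A|),\qquad \Box\nu=|A|^2\nu+O(1).
\end{equation}
In noncollapsing statements it is enough to require that exterior balls avoid the interior of $K_t$, since a regular point is a limit of regular points at earlier times. Statements from \cite{HH} are numbered as in the arXiv version.

\section{Two-point estimate}\label{sec_two}

This section contains the computation behind both noncollapsing arguments. The ambient manifold is $N$ or $N\times\mathbb{R}$.

Let $M$ be a closed set that is a smooth hypersurface near $x$, and let $\nu$ be either unit normal. Fix a large constant $k_0\geq2$ and set, as in \cite{Br},
\begin{equation}\label{def_mu}
\mu(x)=\max\Big\{k_0,\ \sup_{y\in M,\ 0<d(x,y)\leq 2/k_0}\frac{-2\langle\exp_x^{-1}y,\nu\rangle}{d(x,y)^2}\Big\}.
\end{equation}
Equivalently, $\mu(x)$ is the least $k\geq k_0$ for which $B^k(x)=\exp_x(B_{1/k}(-\nu/k))$ is disjoint from $M$. If $k_0$ is large, $B^k(x)$ lies between the tangent geodesic balls of radii $1/(2k)$ and $2/k$. For $M=\partial K_t$ we write $\mui$ if $\nu$ points outward and $\muo$ if $\nu$ points inward. For $y$ near $x$ the quotient in \eqref{def_mu} is at most the largest principal curvature plus $o(1)$. It follows that $\mu$ is upper semicontinuous on the regular part of a flow.

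\begin{proposition}\label{prop_two}
There is a constant $C_0$, depending only on the ambient manifold, with the following property. Let $M_t$ be closed sets that form a smooth mean curvature flow near $(\bar x,\bar t)$, with mean curvature $H>0$. Let $\Phi=\Lambda e^\psi H$, where $\Lambda>0$ is constant and $\psi$ is smooth. Suppose that $\mu\leq\Phi$ at all nearby points with $t\leq\bar t$, and that
\[
\mu=\Phi>\max(k_0,2|A|)\quad\text{at }(\bar x,\bar t).
\]
Then the supremum in \eqref{def_mu} is attained at some $\bar y\neq\bar x$. If $M_t$ is also a smooth flow near $(\bar y,\bar t)$, then $\Box\psi\leq C_0$ at $(\bar x,\bar t)$.
\end{proposition}

\begin{proof}
We follow \cite[Prop.~2.1]{Br}, keeping the full gradient term. The point $\bar y$ exists because $\mu>|A|$. Let $V(x,y)=-\exp_x^{-1}y$ and $\eta=\frac12|V|^2$. The function
\[
Z(x,y,t)=\Phi(x,t)\,\eta-\langle\nu(x,t),V\rangle
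\]
is nonnegative near $(\bar x,\bar y,\bar t)$ for $t\leq\bar t$, and vanishes at that point. There we write $V=dw$ with $|w|=1$, so that $\Phi d=2\langle\nu,w\rangle\leq2$. Identify the two tangent spaces by parallel transport. For bounded vectors $E=(e,e')$, Taylor expansion at the diagonal gives
\begin{align*}
DV(E)&=e-e'+O(d^2),& D^2V(E,E)&=O(d),\\
D\eta(E)&=d\langle w,e-e'\rangle+O(d^3),& D^2\eta(E,E)&=|e-e'|^2+O(d^2).
\end{align*}
Choose an orthonormal basis $e_i$ at $\bar x$ with $D_{e_i}\nu=\lambda_ie_i$, and put $b_i=-2\langle w,e_i\rangle/d$. Then $4/d^2=\Phi^2+|b|^2$. The first derivatives of $Z$ in $x$ vanish, so
\begin{equation}\label{first_der}
\nabla_i\Phi=(\Phi-\lambda_i)b_i+O(1).
\end{equation}
The first derivatives in $y$ vanish, so $\nu-2\langle\nu,w\rangle w$ is a unit normal at $\bar y$ up to an error $O(d^2)$. Hence there is an orthonormal basis $e_i'=e_i+db_iw+O(d^2)$ of $T_{\bar y}M_{\bar t}$.

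Let $\cL$ be the time derivative, with both points moving normally, minus the sum of the second derivatives along the pairs of geodesics of $M_{\bar t}$ with velocities $E_i=(e_i,e_i')$. At each point the accelerations of these geodesics add up to the velocity of the flow. Therefore
\[
\cL V=-\sum_iD^2V(E_i,E_i)=O(d),\qquad \cL\eta=-d^2|b|^2+O(d^2).
\]
Moreover $D\eta(E_i)=-d^2b_i+O(d^3)$ and $\langle e_i,DV(E_i)\rangle=\frac12d^2b_i^2+O(d^2)$. The product rule, \eqref{evol} and $d|\nabla\Phi|=O(\Phi)$ now give
\[
0\geq\frac{2}{d^2}\cL Z=\Box\Phi-|A|^2\Phi-2\sum_i(\Phi-\lambda_i)b_i^2+4\sum_ib_i\nabla_i\Phi+O(\Phi+d^{-1}).
\]
We insert \eqref{first_der}, divide by $\Phi$ and add $|\nabla\log\Phi|^2$. Since $d^{-1}\leq\Phi+|b|$ and $\lambda_i^2\leq\Phi^2/4$, this yields
\[
\Box\log\Phi\leq|A|^2-\sum_i\Big(1-\frac{\lambda_i^2}{\Phi^2}\Big)b_i^2+C(1+|b|)\leq|A|^2+C.
\]
On the other hand $\Box\log H\geq|A|^2-C$ by \eqref{evol}. Subtracting proves the claim.
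\end{proof}

\section{Noncollapsing without the structure theorem}\label{sec_exp}

Here we prove the following weaker form of Corollary \ref{cor_conj}, using no information about singularities.

\begin{theorem}\label{thm_exp}
There are $\alpha_0>0$ and $\rho<\infty$ such that every $x\in\partial K_t^\reg$ has interior and exterior balls of radius $\alpha_0e^{-\rho t}/H(x)$.
\end{theorem}

As in the Euclidean argument of \cite{HK}, we use elliptic regularization. By \cite[Thms.~5.1 and 5.7]{HH}, for small $\eps$ there are relatively open sets $\Omega_\eps\subset K_0$ containing $\partial K_0$ and smooth proper functions $u_\eps:\Omega_\eps\to[0,\infty)$, vanishing on $\partial K_0$, such that the graphs $M_t^\eps=\{u_\eps(x)=t+\eps z\}\subset N\times\mathbb{R}$ move by mean curvature and satisfy
\begin{equation}\label{HH_est}
H=(\eps^2+|Du_\eps|^2)^{-1/2}\geq ce^{-\rho_0u_\eps},\qquad |A|\leq CHe^{\rho_0u_\eps}.
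\end{equation}
The constants are independent of $\eps$. As $\eps\to0$, $u_\eps\to u$ locally uniformly and $M_t^\eps\to\partial K_t\times\mathbb{R}$. The convergence is smooth near regular points with $t>0$.

\begin{proof}[Proof of Theorem \ref{thm_exp}]
Fix $t_0>0$ less than the first singular time, and $\rho>\max(5\rho_0,C_0)$. For either choice of normal consider the function $G=e^{-\rho u_\eps}\mu/H$ on $M_t^\eps\cap\{u_\eps\geq t_0\}$. It is invariant under the translation that generates the flow.

We first check that $G$ attains its maximum. By \eqref{HH_est}, $v=u_\eps/\eps$ satisfies
\[
|Dv|\leq C_\eps e^{\rho_0u_\eps},\qquad |D^2v|\leq|A|(1+|Dv|^2)^{3/2}\leq C_\eps e^{4\rho_0u_\eps}.
\]
By properness, $v$ is defined and has oscillation at most one on the ball of radius $c_\eps e^{-\rho_0u_\eps(x)}$ about $x$. For $y$ over this ball we bound the quotient in \eqref{def_mu} by Taylor's theorem, and for all other $y$ by $2/d$. This gives $\mu\leq C_\eps e^{4\rho_0u_\eps}$. Hence $G\to0$ as $u_\eps\to\infty$, and $G$ has a maximum $\Lambda$.

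If the maximum is attained where $u_\eps=t_0$, then $\Lambda$ is bounded independently of $\eps$, by smooth convergence. If $\mu\leq\max(k_0,2|A|)$ at the maximum, the same follows from \eqref{HH_est}. In the remaining case Proposition \ref{prop_two} applies with $\psi=\rho(t+\eps z)$, because $\partial M_t^\eps$ is at distance at least $t_0/\eps$. It gives $\rho=\Box\psi\leq C_0$, which is false.

Thus $M_t^\eps$ has balls of radius $\alpha_0e^{-\rho u_\eps}/H$ on both sides wherever $u_\eps\geq t_0$. Extend $u_\eps$ and $u$ by $0$ outside $K_0$ and by $\infty$ on the rest of $K_0$. Letting $\eps\to0$ at a regular point with $t>t_0$, we obtain balls of the asserted radius on which $u\geq t$ and $u\leq t$, respectively. For $t\leq t_0$ the claim holds by smoothness.
\end{proof}

\section{Sharp estimates}\label{sec_sharp}

We now prove Theorem \ref{thm_main}. From here on we use the following known results.
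\begin{itemize}
\item[(F1)] At a singular point, every tangent flow is a round shrinking sphere or cylinder of multiplicity one \cite[Thm.~1.5]{HH}.
\item[(F2)] For $T<\infty$ and $\delta>0$ there are $\alpha_T>0$ and $H_{T,\delta}<\infty$ such that every regular point with $u\leq T$ has interior and exterior balls of radius $\alpha_T/H$. If $H\geq H_{T,\delta}$, it has an interior ball of radius $1/((1+\delta)H)$ and an exterior ball of radius $1/(\delta H)$ \cite[Cors.~1.7 and 1.9]{HH}.
\item[(F3)] The set $\partial K_\infty$ is a smooth minimal hypersurface away from its singular set $S$. This set is compact, has dimension at most $n-8$, and is empty if $n\leq7$. Near each point of $\partial K_\infty\setminus S$, for large $t$, the set $\partial K_t$ consists of one or two smooth sheets converging smoothly to $\partial K_\infty$ \cite[Sec.~11]{W1}.
\end{itemize}
In the two-sheeted case $K_t$ is locally the region between the sheets, since the sets $K_t$ decrease.

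\begin{lemma}\label{lem_sing}
If $y\in\partial K_t$ is singular, then $y$ does not lie on the boundary of a small ball contained in $K_t$, and $B_{\sqrt\tau}(y)\subset K_{t-\tau}$ for small $\tau>0$. For all $T,L<\infty$, the set of regular points with $u\leq T$ and $H\leq L$ is compact.
\end{lemma}

\begin{proof}
By (F1), the rescalings of $K_{t-\tau}$ about $y$ by $\tau^{-1/2}$ subconverge to solid balls or cylinders of radius at least $\sqrt2$. These contain no half-space. As $K_t\subset K_{t-\tau}$, the first two claims follow. By (F2), a limit of regular points with $u\leq T$ and $H\leq L$ is touched by an interior ball, so it is regular.
\end{proof}

\begin{proposition}\label{prop_AH}
For $s\leq t$ we have $h(t)\geq e^{-\kappa(t-s)}h(s)$. Moreover $|A|+1\leq CH/h(t)$ on $\partial K_t^\reg$, where $C=C(K_0)$.
\end{proposition}

\begin{proof}
Let $\kappa'>\kappa$. By Lemma \ref{lem_sing}, $e^{\kappa'u}H$ attains its minimum over the regular points with $s\leq u\leq t$. Since $\Box H\geq-\kappa H$, it does so at time $s$. Letting $\kappa'\to\kappa$ gives the first claim.

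Next consider $G=(|A|+1)/H$ on the regular points with $u\leq T$. By (F2), $G\leq3n$ where $H$ is large. So either $\sup G\leq C(K_0)$, or $G$ attains its maximum at a positive time. If $|A|\geq1$ at such a maximum, then \eqref{evol} gives
\[
0\leq H\,\Box G\leq|A|^3+C|A|-(|A|+1)(|A|^2-\kappa)\leq-|A|^2+C|A|.
\]
Hence $|A|\leq C$ there. In all cases $\sup G\leq C/h(T)$.
\end{proof}

The weight in the next lemma is a sum of smoothed Riesz kernels, as in the classical construction of barriers for polar sets.

\begin{lemma}\label{lem_weight}
There are $\psi\in C^\infty(N)$ and an open set $U\supset S$ such that $\Box\psi>C_0$ at all regular points of the flow in $U$.
\end{lemma}

\begin{proof}
We may assume that $S\neq\emptyset$, so that $n\geq8$. Along the flow $\Box\psi=-\tr_PD^2\psi$, where $P$ is the tangent hyperplane. Cover $S$ by finitely many balls $B_{r_i}(x_i)$ with $\sum r_i^{n-2}$ small. Put $d_i=d(x_i,\cdot)$ and
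\[
\omega_i=-r_i^{n-2}(r_i^2+d_i^2)^{-(n-4)/2}.
\]
For every hyperplane $P$ we have $\tr_PD^2d_i^2\geq2(n-1)-Cd_i^2$. So on $\{d_i\leq d_0\}$, for some $d_0=d_0(N)>0$,
\[
\tr_PD^2\omega_i\geq(n-4)(1-Cd_i^2)\Big(\frac{r_i^2}{r_i^2+d_i^2}\Big)^{(n-2)/2}\geq0.
\]
On $B_{r_i}(x_i)$ this is at least $c(n)>0$. Cutting off $\omega_i$ between $d_0$ and $2d_0$ produces errors of size $Cr_i^{n-2}$. The sum $\omega$ of the resulting functions therefore satisfies $\tr_PD^2\omega\geq c(n)/2$ on $U=\bigcup B_{r_i}(x_i)$. Let $\psi$ be a large negative multiple of $\omega$.
\end{proof}

\begin{lemma}\label{lem_outside}
On $\partial K_t^\reg\setminus U$ we have $\muo\leq CH/h(t)$ and $\mui\leq CH/h(t)^2$, where $C=C(K_0)$.
\end{lemma}

\begin{proof}
On a bounded time interval this follows from (F2). For large $t$, the set $\partial K_t\setminus U$ lies well inside finitely many of the neighborhoods in (F3). Each sheet has tangent balls of a fixed radius on both sides. If there is a second sheet, it lies on the inner side, beyond $\partial K_\infty$. Hence
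\[
\muo(x)\leq C,\qquad \mui(x)\leq C+C/\dist(x,K_\infty).
\]
Since $|Du|\leq1/h(t+1)$ almost everywhere on $\{u\leq t+1\}$, Proposition \ref{prop_AH} gives $\dist(x,K_\infty)\geq h(t+1)\geq e^{-\kappa}h(t)$. As $H/h(t)\geq1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_AH} it remains to find the balls. Let $(\mu,j)$ be $(\muo,1)$ or $(\mui,2)$. Fix $T$, and let $\Lambda$ be the supremum of $e^{-\psi}\mu/H$ over the regular points with $u\leq T$. Suppose that $\Lambda>C_1h(T)^{-j}$, where $C_1=C_1(K_0)$ is large. It suffices to derive a contradiction.

By (F2), $\mu\leq4H$ where $H$ is large. So by Lemma \ref{lem_sing} the supremum is attained at a regular point $\bar x$, and $\bar t=u(\bar x)>0$. Lemma \ref{lem_outside} shows that $\bar x\in U$, and Proposition \ref{prop_AH} shows that $\mu>\max(k_0,2|A|)$ at $\bar x$. Let $\Phi=\Lambda e^\psi H$, and let $\bar y\in\partial B^\Phi(\bar x)$ be as in Proposition \ref{prop_two}.

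We claim that $\bar y$ is regular. For $\mui$ this follows from Lemma \ref{lem_sing}, since $B^\Phi(\bar x)\subset K_{\bar t}$. For $\muo$, let $x_\tau\in\partial K_{\bar t-\tau}$ be the normal trajectory ending at $\bar x$. Since $\mu\leq\Phi$, the set $B^{\Phi(x_\tau)}(x_\tau)$ is disjoint from $K_{\bar t-\tau}$. It depends smoothly on $\tau$, so its distance from $\bar y$ is $O(\tau)$. Thus $K_{\bar t-\tau}$ does not contain $B_{\sqrt\tau}(\bar y)$, and $\bar y$ is regular by Lemma \ref{lem_sing}.

Proposition \ref{prop_two} now gives $\Box\psi\leq C_0$ at $\bar x\in U$. This contradicts Lemma \ref{lem_weight}.
\end{proof}

\begin{remark}[Optimality]\label{rem_sharp}
Let $n\geq3$ and $0\leq\eps\leq1$. Take a closed manifold containing $T^{n-1}\times(-2,2)$ with the metric
\[
dz^2+\cosh^2z\,\big(e^{2\eps z}dx_1^2+e^{-2\eps z}dx_2^2+dx_3^2+\dots+dx_{n-1}^2\big),
\]
which has $\Rc\geq-(n-1)(1+\eps)$. The flow of $\{|z|\leq1\}$ is $\{|z|\leq z(t)\}$, where $\sinh z(t)=e^{-(n-1)t}\sinh1$. Here $H=h(t)=(n-1)\tanh z(t)$. Interior balls have radius at most $z(t)\leq Ch^2/H$, exterior balls have radius at most $C=Ch/H$, and $|A|/H\geq\eps/h$. So no power of $h$ in Theorem \ref{thm_main} can be improved. Taking $\eps=0$ and $\eps\to0$, respectively, shows that the exponents $2\kappa$ and $\kappa$ in Corollary \ref{cor_conj} cannot be lowered.
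\end{remark}

\section{Convexity estimate}\label{sec_convex}

We prove Theorem \ref{thm_convex} by the integral method of Huisken and Sinestrari \cite{HS}. The point is to choose the exponents independently of $\sup|A|/H$, which may be unbounded in time.

We may assume $n\geq3$. Fix $T<\infty$, $\eps\in(0,1]$ and $m\geq0$, and work on the regular points with $u\leq T$. In this section $c$ and $C$ depend only on $n$ and $\eps$. Constants $\bar C$ may also depend on $K_0$ and on the exponent $p$ below, but not on $T$ or $m$. Put $h=h(T)$ and
\[
Q=\sqrt{1+|A|^2},\qquad Y=\frac{|\nabla A|}{Q},\qquad f=\log(1+\tr e^{-A})+\eps Q,\qquad\phi=\frac{f}{H+m}-2\eps.
\]

\begin{proposition}\label{prop_sup}
There is $p=p(n,\eps)$ such that $\phi_+^pQ\leq\bar CB$ in each of the following cases:
\begin{itemize}
\item[(I)] $m=0$ and $B=h^{-p}$;
\item[(II)] $m\geq1$, $Q\leq3(H+m)$ for $u\leq T$, and $B=m^4$.
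\end{itemize}
\end{proposition}

With $\lambda_-=\max(-\lambda_1,0)$ we have
\begin{equation}\label{f_bounds}
\lambda_-\leq f-\eps Q\leq\lambda_-+\log n,\qquad |A|\leq H+2n\lambda_-.
\end{equation}
So by (F2), $\phi<0$ where $H$ is sufficiently large. By Lemma \ref{lem_sing}, $\phi_+$ has compact support in the regular set, and we may integrate by parts as for a smooth flow.

\begin{lemma}\label{lem_poincare}
On $\{\phi>0\}$ we have $|\nabla A|^2-|\nabla Q|^2\geq c|\nabla A|^2-\bar C$. If $\zeta\geq0$ is Lipschitz and vanishes on $\{\phi\leq0\}$, then on each time slice
\begin{equation}\label{poincare}
\int\zeta Q^2\leq C\int\big(|\nabla\zeta|Y+\zeta Y^2\big)+\bar C\int\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Where $\phi>0$ we have $f>2\eps H>0$. So by \eqref{f_bounds} either $Q\leq C$, or
\begin{equation}\label{saddle}
\lambda_1\leq-cQ\quad\text{and}\quad\lambda_{n-1}\geq cQ.
\end{equation}
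If $Q\leq C$, the first claim follows from $|\nabla Q|\leq|A||\nabla A|/Q$. Otherwise write $\nabla A=V\otimes A+E$ with $V=\nabla\log|A|$, so that $|E|^2\leq|\nabla A|^2-|\nabla Q|^2$. In a principal frame the Codazzi equation gives $|V_i\lambda_j|\leq2|E|+\bar C$ for $j\neq i$. By \eqref{saddle} this implies $|\nabla A|\leq C|E|+\bar C$, as required.

For \eqref{poincare} we use the commutator argument of \cite{BH,La}. By the Ricci and Gauss equations,
\[
\nabla_i\nabla_jA_{kl}-\nabla_j\nabla_iA_{kl}=\Xi_{ijkl}+O(Q),
\]
where $\Xi$ is cubic in $A$ and $|\Xi|\geq|\lambda_1\lambda_{n-1}(\lambda_{n-1}-\lambda_1)|$. Hence $Q^2\leq CQ^{-4}|\Xi|^2+C$ on $\{\phi>0\}$. Now contract the identity with $\zeta Q^{-4}\Xi$ and integrate by parts once.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sup}]
The function $\log(1+\tr e^{-A})$ is convex and Lipschitz in $A$. Also $Df(A)\cdot A\leq f$ and $\eps Q\leq f\leq CQ$. So on $\{\phi>0\}$, by \eqref{evol} and Lemma \ref{lem_poincare},
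\[
\Box f\leq|A|^2f+\bar CQ-\eps Q^{-1}\big(|\nabla A|^2-|\nabla Q|^2\big)\leq(|A|^2-cY^2+\bar C)f.
\]
In both cases $\Box(H+m)\geq(|A|^2-\bar C(1+mQ))(H+m)$. The gradient term in the quotient rule is
$2\langle\nabla\log(H+m),\nabla\phi\rangle\leq2\langle\nabla\log f,\nabla\phi\rangle$. Therefore
\[
\Box\phi\leq-cY^2\phi+CY|\nabla\phi|+\bar C(1+mQ)(\phi+1).
\]
Let $F=F_{p,j}=\phi_+^pQ^j$ with $1\leq j\leq3n$, and let $X=|\nabla\phi|/\phi$. Using $\Box Q\leq Q^3+\bar CQ$ and Young's inequality, we find for all $p\geq p_0(n,\eps)$ that
\begin{equation}\label{F_evol}
\Box F\leq F\big(jQ^2-cpY^2-\tfrac12p^2X^2\big)+\mathcal E,\qquad\mathcal E=\bar C(1+mQ)(\phi_++1)\phi_+^{p-1}Q^j.
\end{equation}
We claim that
\begin{equation}\label{err}
\mathcal E\leq FQ^2+\bar CB_{p,j},
\end{equation}
where $B_{p,j}=h^{-p}$ in case (I) and $B_{p,j}=m^{j+2}$ in case (II). Indeed, suppose $\mathcal E>FQ^2$. In case (I) this forces either $\phi Q^2\leq\bar C$, in which case $\mathcal E\leq\bar C$, or $Q\leq\bar C$, in which case $\phi\leq\bar C/h$. In case (II) we have $\phi\leq C$, so it forces $\phi Q\leq\bar Cm$. Then $\mathcal E\leq\bar Cm(\phi Q)^{j+1}\leq\bar Cm^{j+2}$.

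Next take $\zeta=F$ in \eqref{poincare}. After increasing $p_0$ we get
\[
(j+2)\int FQ^2\leq\int F\big(cpY^2+\tfrac12p^2X^2\big)+\bar C\int F,
\]
and the last term can be absorbed into $\mathcal E$. By one-sided minimization \cite[Sec.~3]{W1}, the areas and area ratios of $\partial K_t$ are bounded uniformly in $t$. So \eqref{F_evol} and \eqref{err} give $\frac{d}{dt}\int F\leq-\int F+\bar CB_{p,j}$. Consequently $\int F_{p,j}\leq\bar CB_{p,j}$ for $t\leq T$.

Now let $p=p_0$ and $F=F_{p,1}$. We have $F\leq F_{p,3}$, $\Box F\leq2F_{p,3}+\bar CB$ and $F_{p,3}^n=F_{np,3n}$. Thus $F$ and $(\Box F)_+$ have $L^n$-norm at most $\bar CB$ on each time slice. Embed $N$ isometrically in a Euclidean space, and let $\Gamma$ be the $(n-1)$-dimensional backward heat kernel centered at a regular point $(x_0,t_0)$. Huisken's monotonicity formula \cite{Hu2}, with a bounded forcing term, and the area ratio bound give
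\[
\frac{d}{dt}\int F\Gamma\leq\int(\Box F+\bar CF)\Gamma\leq\bar CB\,\|\Gamma\|_{L^{n/(n-1)}}\leq\bar CB\,(t_0-t)^{-\frac{n-1}{2n}}.
\]
At time $\max(0,t_0-1)$ we have $\int F\Gamma\leq\bar CB$. Integrating from this time to $t_0$ yields $F(x_0)\leq\bar CB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_convex}]
In both cases of Proposition \ref{prop_sup}, each point satisfies $\phi\leq\eps$ or $Q\leq\bar CB$. Hence
\[
\lambda_-+\eps Q\leq f\leq3\eps(H+m)+\bar CB.
\]
Case (I) with $\eps=1$ gives $Q\leq3H+\bar Ch^{-p}$, where $p=p(n,1)$. So case (II) applies with $m=\bar Ch^{-p}\geq1$. For $\eps=\min(1,\delta/3)$ it gives $\lambda_-\leq\delta H+\bar Cm^4$. This is the assertion, with $\beta=4p(n,1)$.
\end{proof}

\section{Singularities at arbitrarily large times}\label{sec_late}

In this last section we prove Theorem \ref{thm_late}. Taking products with a flat torus, it is enough to treat $n=9$.

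We use coordinates $(x,\xi,y)\in\mathbb{R}^4\times\mathbb{R}^4\times S^1$ and write $r=|x|$, $s=|\xi|$. For $v=v(x,y)>0$, the boundary of $\{s\geq v\}$ has mean curvature $\cM(v)/\sqrt{1+|Dv|^2}$, where
\[
\cM(v)=\Delta v-\frac{D^2v(Dv,Dv)}{1+|Dv|^2}-\frac3v.
\]
The solution $v=r$ of $\cM(v)=0$ is the Simons cone. There is also a smooth radial solution $\varphi(r)$ on $\mathbb{R}^4$ with $\varphi(0)=1$, $\varphi''>0$ and $\varphi=r+(c+o(1))r^{-2}$ at infinity, where $c>0$ and the expansion may be differentiated; see \cite{BDG,HaS,Ve}. Put $\varphi_a=a\varphi(r/a)$ for $a>0$, and $\varphi_0=r$.

For a $C^2$ function $F$ define
\[
\cH F=\min\{\tr_PD^2F\,:\,P\subset\ker DF\text{ a hyperplane}\}.
\]
Where $DF\neq0$, this is $|DF|$ times the mean curvature of the sublevel set. It is lower semicontinuous in the point, the function and the metric. Our barrier is a variant of the subcalibration $r^4-s^4$ of \cite{DP}.

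\begin{lemma}\label{lem_barrier}
Let $v=\varphi_a$ with $a\geq0$, and let $F=v^{7/2}-s^{7/2}$. In the flat metric, on each compact subset of $\{F\geq0,\ v>0\}$ we have $\cH F\geq cF$ for some $c>0$.
\end{lemma}

\begin{proof}
Where $s=0$, the Hessian of $F$ is nonnegative of rank four, so $\cH F>0$. It remains to treat $0<s\leq v$. Let $q=(v')^2$ and $b=vv''/(1+q)$. The equation $\cM(v)=0$ reads $3vv'/r=3-b$. We claim that
\begin{equation}\label{b_bound}
E:=3(1-q)-4b\geq0.
\end{equation}
This is clear for $a=0$. For $a>0$ we have $rq'=6q(1+q)b/(3-b)$ and $rb'=E-3qb$, and so
\[
rE'=-4E+\frac{6qb}{3-b}(E+2b).
\]
Thus $(r^4E)'\geq k\,r^4E$ for a function $k$ that is continuous on $[0,\infty)$. This proves \eqref{b_bound}.

Write $v/s=e^{2\sigma}$, and let $\{s=\tilde v\}$ be the level set of $F$ through the given point. Then $\tilde v'=e^{5\sigma}v'$ and $v\tilde v''=e^{5\sigma}\big(b(1+q)-\frac52q(e^{7\sigma}-1)\big)$. It follows that
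\[
e^{-5\sigma}(1+e^{10\sigma}q)\,v\,\cM(\tilde v)=3(1-e^{-3\sigma})(1+e^{10\sigma}q)-qb(e^{10\sigma}-1)-\tfrac52q(e^{7\sigma}-1).
\]
By \eqref{b_bound} the right hand side is at least $c_0+c_1q+c_2q^2$, where
\begin{align*}
c_0&=3(1-e^{-3\sigma})\geq9\sigma e^{-3\sigma/2},\\
c_1&=\tfrac94e^{10\sigma}-\tfrac{11}2e^{7\sigma}+\tfrac{13}4\geq-16\sigma-23\sigma^2\geq-16\sigma e^{7\sigma/4},\\
c_2&=\tfrac34(e^{10\sigma}-1)\geq\tfrac{15}2\sigma e^{5\sigma}.
\end{align*}
Here we used $\sinh t\geq t$, and that the Taylor coefficients of $c_1$ of order at least three are positive. With $\omega=qe^{13\sigma/4}$ we obtain the lower bound
\[
\sigma e^{-3\sigma/2}\big(9-16\omega+\tfrac{15}2\omega^2\big)\geq\tfrac7{15}\,\sigma e^{-3\sigma/2}.
\]
Since $\sigma$ is locally comparable to $F$, the lemma follows.
\end{proof}

Following the idea of Simon \cite{Si}, we now let the parameter $a$ depend on $y$. Simon solves the equation exactly near the axis. For us a solution to infinite order suffices, because a conformal factor will absorb the error.

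Let $\theta:S^1\to[0,\frac12]$ be a smooth function whose zero set $Z$ is countably infinite. For small $\delta>0$ set
\[
\ell=\theta^2,\qquad a=\delta e^{-1/\theta},\qquad\varrho=\sqrt{a^2+r^2},\qquad v_0=\varphi_{a(y)}(r),
\]
with $a=0$ on $Z$. All constants below are independent of $\delta$. We have $v_0\asymp\varrho$, and for all $k\geq0$,
\begin{equation}\label{a_bounds}
|a^{(k)}|\leq C_ka\ell^{-k},\qquad|\ell^{(k)}|\leq C_k\ell^{1-k},\qquad a\leq C_k\delta\ell^k.
\end{equation}

\begin{lemma}\label{lem_formal}
For small $\delta$ there is a continuous function $v=v(r,y)$, smooth and positive where $\varrho>0$ and equal to $r$ where $r\geq\ell/2$, such that for $r\leq1$ and all $j,k\geq0$,
\begin{equation}\label{v_est}
|D^k(v-v_0)|\leq C_k\delta\varrho^{1-k},\qquad|D^k\partial_yv_0|\leq C_k\delta\varrho^{-k},\qquad|D^k\cM(v)|\leq C_{jk}\delta\varrho^j.
\end{equation}
\end{lemma}

\begin{proof}
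On $\{r<\ell\}$ we have $\varrho\leq2\ell$. Let $\cT^j$ be the class of smooth functions $w$ on this set, depending on $\delta$, with
\[
|D_x^i\partial_y^kw|\leq C_{ik}\,\varrho^{-i}\ell^{-k}(\varrho/\ell)^j\qquad\text{for all }i,k.
\]
By \eqref{a_bounds}, the class is unchanged if $\partial_y$ is taken with $x/a$ fixed. Let $J=\varphi-r\varphi'\asymp(1+r)^{-2}$. Then $v_0\in\varrho\cT^0$ and $\partial_yv_0=a'J(r/a)\in a\ell^{-1}\cT^0$. During the iteration we replace $1/v$ in $\cM$ by $v_0^{-1}\iota(v/v_0)$, where $\iota\in C^\infty(\mathbb{R})$ equals $1/t$ on $[\frac12,2]$. This has no effect on the final function, for which $v/v_0=1+O(\delta)$.

Write $\cM=\cM_x+\mathcal N$, where $\cM_x$ is the operator with $y$ frozen. The remainder $\mathcal N(v)$ is a combination of $v_{yy}$, $v_yD_xv_y$ and $v_y^2D_x^2v$, with coefficients smooth in $Dv$. Since $\cM_x(v_0)=0$, it follows that $\cM(v_0)\in a\varrho^{-2}\cT^2$. Let $L$ be the linearization of $\cM_x$ at $v_0$. For $v\in v_0+a\cT^2$ and $w\in a\cT^j$ with $j\geq2$, Taylor's theorem gives
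\begin{equation}\label{taylor}
\cM(v+w)-\cM(v)-Lw\in a\varrho^{-2}\cT^{j+2}.
\end{equation}

In the variable $x/a$, the operator $a^2L$ is the linearization at $\varphi$. It is independent of $y$ and annihilates $J$. On radial functions it therefore has the right inverse
\[
g\mapsto J(r)\int_0^r\frac{1}{PJ^2}(t)\int_0^t\big((1+\varphi'^2)PJg\big)(t')\,dt'\,dt,\qquad P=\frac{r^3\varphi^3}{(1+\varphi'^2)^{3/2}}.
\]
This map preserves smoothness at the origin. As $P\asymp r^3(1+r)^3$, it takes functions of growth $(1+r)^{j-2}$ to functions of growth $(1+r)^j$, with the corresponding bounds on derivatives. It also commutes with $\partial_y$ at fixed $x/a$. Hence, on radial functions, $L$ has a right inverse from $a\varrho^{-2}\cT^j$ to $a\cT^j$. By \eqref{taylor} we find inductively radial functions $w_j\in a\cT^{2j}$ with
\[
\cM(v_0+w_1+\dots+w_j)\in a\varrho^{-2}\cT^{2j+2}.
\]

We sum these as in Borel's lemma. Let $\chi$ be a cutoff function equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. As $\Lambda\to\infty$, $\chi(\Lambda\varrho/\ell)w_j\to0$ in every seminorm of $a\cT^{2j-1}$. For fixed $\Lambda$, the function $1-\chi(\Lambda\varrho/\ell)$ lies in every class $\cT^k$. So if $\Lambda_j\to\infty$ fast enough, then
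\[
\hat v=v_0+\sum_{j\geq1}\chi(\Lambda_j\varrho/\ell)\,w_j
\]
differs from $v_0+w_1+\dots+w_j$ by an element of $a\cT^{2j+2}$, for every $j\geq0$. By \eqref{taylor}, $\cM(\hat v)\in a\varrho^{-2}\cT^j$ for all $j$.

Finally put $v=r+\chi(r/\ell)(\hat v-r)$, and $v=r$ for $r\geq\ell$. On $\{\ell/4\leq r<\ell\}$ all the classes $\cT^j$ coincide, $\hat v-r\in a\cT^0$, and $\cM(r)=0$. So $v-v_0\in a\cT^2$ and $\cM(v)\in a\varrho^{-2}\cT^j$ for all $j$. For $r\geq\ell$ we have $|D^k(v_0-r)|\leq C_ka\ell^{-k}$. Now \eqref{v_est} follows from the last inequality in \eqref{a_bounds}.
\end{proof}

Let $B\cong S^8$ be a smooth convex hypersurface of revolution in $\mathbb{R}^8\times\mathbb{R}$ containing the two flat discs $\{R\leq2\}\times\{\pm1\}$, where $R=|(x,\xi)|$. On $N=B\times S^1$ define
\[
F=v^{7/2}-s^{7/2},\qquad W=\{F>0\}.
\]
Choose $\chi_1\in C_c^\infty(\frac12,2)$ with $\chi_1(1)=0$ and $\chi_1'(1)=1$. Choose a smooth $\chi_2\geq0$ that vanishes on $[0,1]$ and equals $1$ on $[\frac32,\infty)$. We multiply the product metric of $N$ by $e^{2(f_1+f_2)}$, where
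\[
f_1=\frac{v\,\cM(v)}{8(1+|Dv|^2)}\,\chi_1(s/v),\qquad f_2=\Lambda\,\chi_2(R)\,(r^2-s^2)^2.
\]
By \eqref{v_est}, $f_1$ is smooth on $N$, is supported in $\{R<\frac12\}$, and tends to zero smoothly as $\delta\to0$.

A conformal factor $e^{2f}$ changes mean curvature to $e^{-f}(H+8\partial_\nu f)$, and $f_1$ is chosen so that this vanishes on $\partial W\cap\{R<\frac12\}$. On $\{R\geq\frac12\}$ we have $\partial W=\{r=s\}$, which is minimal by symmetry. So $\partial W$ is a smooth minimal hypersurface away from $\{x=\xi=0,\ y\in Z\}$.

\begin{proposition}\label{prop_limit}
For suitable $\Lambda$ and small $\delta$ there is an $O(4)\times O(4)$-invariant mean convex domain $K_0\subset N$ with $K_\infty=N\setminus W$.
\end{proposition}

\begin{proof}
We first find $\eps_0>0$, independent of $\delta$, such that
\begin{equation}\label{strict}
\cH F>0\quad\text{on }\{0<F\leq\eps_0\}.
\end{equation}
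On $\overline W\cap\{R\geq\frac12\}$ we have $v=r$ and $f_1=0$. In the product metric, the level sets near $\{F=0\}$ have mean curvature $O(F)$ there. Where $R\leq2$ it is at least $cF$, by Lemma \ref{lem_barrier}. The function $f_2$ contributes at least $c\Lambda\chi_2F-C\Lambda F^2$. So \eqref{strict} holds in this region if we fix $\Lambda$ large and then $\eps_0$ small.

Suppose that for a sequence $\delta_i\to0$ there are points $z_i\in W\cap\{R\leq\frac12\}$ with $\cH F(z_i)\leq0$. Translate in $y$ and rescale by $1/\varrho(z_i)$. Along a subsequence $z_i\to z$. By \eqref{v_est}, near $z$ the metrics converge smoothly to the flat metric, and the rescaled functions $v_i$ converge smoothly to some $\varphi_a>0$. Let $F_i$ and $F_\infty$ be the corresponding barriers. If $F_\infty(z)>0$, then lower semicontinuity of $\cH$ contradicts Lemma \ref{lem_barrier}. If $F_\infty(z)=0$, then $DF_\infty(z)\neq0$ and $\cH F_i\to\cH F_\infty$ smoothly near $z$. By minimality $\cH F_i$ vanishes on $\{F_i=0\}$. Hence $\cH F_i/F_i\to\cH F_\infty/F_\infty$ uniformly near $z$, which again contradicts Lemma \ref{lem_barrier}. This proves \eqref{strict} for small $\delta$.

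In the metric with $f_1=0$, the domain $\{r^{7/2}-s^{7/2}\leq\eps_0/2\}$ has $C^3$ boundary of positive mean curvature. Let $K_0$ be a close smooth invariant approximation of it. For small $\delta$, $K_0$ is mean convex in our metric and $\{F\leq0\}\subset K_0\subset\{F<\eps_0\}$.

Suppose that $\eps=\max_{K_\infty}F>0$. Choose $c>0$ with $\cH F>c$ on $\{\eps\leq F\leq\eps_0\}$, and maximize $F+ct$ over the spacetime track of $\{K_t\}_{t\leq T}$. At the maximum $F\geq\eps$. The indicator function of a level set flow is a viscosity subsolution of the level set equation \cite{Il}, so a maximum at positive time would give $c\geq\cH F$. The maximum is therefore attained at $t=0$, and $\eps+cT\leq\eps_0$. This is impossible for large $T$. Thus $K_\infty\subset N\setminus W$.

Conversely, a smooth closed mean curvature flow that starts in $W$ stays in $W$. Indeed, a first contact at a smooth point of $\partial W$ is excluded by the strong maximum principle. Consider a contact at a point $(0,0,y_0)$ with $y_0\in Z$. Since $v\leq C(r+a)$ and $a=o(|y-y_0|)$, the tangent hyperplane would lie in $\{s\leq Cr\}$. But every hyperplane contains a nonzero vector of the form $(0,\xi,0)$. So the constant family $N\setminus W$ satisfies the avoidance principle, and $N\setminus W\subset K_t$ for all $t$.
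\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_late}]
Let $K_0$ be as in Proposition \ref{prop_limit}. The set $W_0=W\cap\{\xi=0\}$ is $S^4\times S^1$ with two copies of $Z$ removed, so $H_4(W_0)$ has infinite rank. Setting $\xi=0$ and projecting radially back to $B$ defines a retraction $W\to W_0$. Hence $H_4(W)$ has infinite rank.

By Lemma \ref{lem_sing}, $|Du|=1/H$ tends to zero at the singular set. Since $u$ is locally Lipschitz and almost every point is regular, $u$ is $C^1$ and its critical points are exactly the singular points (cf.~\cite{CM}). Extend $u$ smoothly over $N\setminus K_0$. For every $\eta\geq0$, the function $u+\eta x_1$ on $W$ is $C^1$, proper and bounded below. If its critical set were compact, a pseudo-gradient flow would deform $W$ into a compact subset, and $H_4(W)$ would be finitely generated. So $u+\eta x_1$ has critical points $z_i$ with $u(z_i)\to\infty$. For $\eta=0$ this is assertion 1.

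Now let $\eta>0$, so that $Du=-\eta Dx_1$ at $z_i$. By (F3), $H\to0$ as $t\to\infty$ uniformly away from $\{R=0\}$. Hence $R(z_i)\to0$. For large $i$ the points $z_i$ are therefore regular, and $H(z_i)\to1/\eta$. As $u$ is invariant under rotations of $x$, we have $r(z_i)>0$, and the normal at $z_i$ is parallel to $\partial_r$. The orbit of $z_i$ under these rotations is a sphere in the level set whose normal curvature at $z_i$ has size $(1+o(1))/r(z_i)$. Thus $|A|(z_i)\to\infty$ while $H(z_i)$ stays bounded, so $\lambda_1(z_i)\to-\infty$. A diagonal sequence with $\eta\to0$ proves assertion 2.
\end{proof}

\end{document}
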